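# A necessary and sufficient condition for Adams inequalities on measure spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontana and Morpurgo proved the critical Adams inequality for integral operators whose kernels satisfy two uniform power bounds, one of them with a Dini-type error term. We replace these bounds by a single testing condition of Muckenhoupt type. For regular kernels the condition is necessary and sufficient, with exactly the same exponential constant. We also determine the weakest bound on the rearranged kernel under which the Fontana–Morpurgo theorem holds, and we prove an exact-growth inequality without any metric structure. The upper bounds all follow from one tail estimate, whose proof uses neither O'Neil's lemma nor the Adams–Garsia lemma.

## 1. Setting and known results

Let $(M,\mu)$ and $(N,\nu)$ be $\sigma$-finite measure spaces and let $k:N\times M\to\mathbb R$ be measurable. Fix $1<\beta<\infty$ and put $p=\beta/(\beta-1)$. Define
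$$Tf(x)=\int_M k(x,y)f(y)\,d\mu(y),\qquad \mathcal A_\alpha=\sup_{\|f\|_p\le1}\int_N e^{\alpha|Tf|^\beta}d\nu .$$
We set $|Tf(x)|=\infty$ where the integral does not converge absolutely, and $0\cdot\infty=0$. Write $k^*(x,\cdot)$ for the nonincreasing rearrangement of $k(x,\cdot)$, and put
$$\Lambda(x,s)=\int_{\{|k(x,\cdot)|\le s\}}|k(x,z)|^\beta d\mu(z),\qquad V(y,s)=\nu\{|k(\cdot,y)|>s\}.$$

Extending work of Adams [A] and Cianchi [C], Fontana and Morpurgo proved the following [FM1, Theorem 1]. Suppose that both measures are finite and that, for large $s$ and uniformly in $x,y$,
$$\mu\{|k(x,\cdot)|>s\}\le As^{-\beta}\big(1+h\log^{-\gamma}s\big),\tag{1}$$
$$V(y,s)\le Bs^{-\beta_0},\tag{2}$$
where $\gamma>1$ and $0<\beta_0\le\beta$. Then $\mathcal A_\alpha<\infty$ for $\alpha=\beta_0/(A\beta)$. They also showed that this can fail for $\gamma=1$. The theorem is still applied in this form; see [LW].

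The strongest extensions known to me are the following.

* In [FM2, Theorem 1], $\mu$ may be infinite, provided that $\sup_x\int_1^\infty k^*(x,t)^\beta dt<\infty$.
* Morpurgo and Qin [MQ, §2] observed, for $\beta_0=\beta$, that (1) can be relaxed to a bound on every window of scales:
$$\int_{t_1}^{t_2}k^*(x,t)^\beta dt\le A\log\frac{t_2}{t_1}+C\qquad(0<t_1<t_2\le1).\tag{3}$$
* Following [IMN] and [Q], they also proved an inequality with exact growth for Riesz-like kernels on metric measure spaces, with $\nu=\mu$ [MQ, Theorem 1]. They remark that they could not avoid the metric structure.

These results give sufficient conditions, and they treat the worst row and the worst column of $k$ separately. They do not detect how the two measures interact. That interaction is known to change the best constant; see [FM1, Remark 3 after Theorem 15] and the discussion after [FM2, Corollary 3].

## 2. New results

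### The characterization

Define
$$[k]_\alpha=\sup\Big\{V(y,s)\,e^{\alpha\Lambda(x,s)}:\ x\in N,\ y\in M,\ 0<s<|k(x,y)|\Big\}.$$

**Theorem 1.** *Let $\nu(N)<\infty$ and $\alpha>0$. Suppose that for some constant $A_1$, however large,*
$$\mu\{|k(x,\cdot)|>s\}\le A_1s^{-\beta}\qquad(x\in N,\ s>0).\tag{W}$$

*(a) We have $\mathcal A_\alpha\le C\,(\nu(N)+[k]_\alpha)$, where $C$ depends only on $\beta$ and $\alpha A_1$.*

*(b) Suppose also that, whenever $|k(x,y)|>s$ and $|k(x',y)|>s$ for some $y$,*
$$\int_{\{|k(x,\cdot)|\le s\}}|k(x',z)-k(x,z)|\,|k(x,z)|^{\beta-1}d\mu(z)\le H.\tag{R}$$
*Then $[k]_\alpha\le e^{\alpha\beta H}\mathcal A_\alpha$. Hence, for each $\alpha$,*
$$\mathcal A_\alpha<\infty\iff[k]_\alpha<\infty .$$

Condition (R) is a version of the regularity condition (d) in [FM1, Theorem 4].

Part (a) contains [FM1, Theorem 1]. Indeed, the hypotheses of that theorem give (W), $V(y,s)\le C\min(1,s^{-\beta_0})$, and $\Lambda(x,s)\le A\beta\log^+s+C$.

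For fractional integrals the criterion becomes a condition on balls. No doubling property is needed, and $\nu$ is an arbitrary finite measure.

**Corollary.** *Let $\mu,\nu$ be Borel measures on a separable metric space, with $\nu$ finite and $\mu(B(x,r))\le Cr^n$. Let $0<\lambda<n$, $\beta=n/(n-\lambda)$ and $\delta>0$. Suppose that $k(x,x)=0$, that $|k(x,y)|\le Cd(x,y)^{\lambda-n}$, and that*
$$|k(x',y)-k(x,y)|\le C\,d(x,x')^\delta d(x,y)^{\lambda-n-\delta}\quad\text{if } d(x,y)\ge2d(x,x')>0.$$
*Then, with implied constants independent of $\nu$,*
$$\mathcal A_\alpha\asymp\sup_{x\in\operatorname{supp}\nu,\ r>0}\ \nu(B(x,r))\exp\Big(\alpha\int_{d(x,y)\ge r}|k(x,y)|^\beta d\mu(y)\Big).\tag{4}$$

The form of this condition is modelled on Muckenhoupt's criterion for Hardy's inequality [Mu] and on the Gabidzashvili–Kokilashvili criterion for potentials [GK]. Ball criteria for embeddings of potential spaces also appear in [MP]. Those results characterize boundedness of an operator. Here the criterion identifies the exact admissible values of $\alpha$, endpoint included.

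### The optimal form of the Fontana–Morpurgo theorem

A *gauge* is a positive function $E\in C^1[1,\infty)$ with $E(t)\to\infty$ such that $\varepsilon=E'/E$ satisfies, for some $b\ge1$,
$$0<\varepsilon(t)\le b/t,\qquad \varepsilon(s)\le b\,\varepsilon(t)\quad\text{for }\tfrac12\le s/t\le2.\tag{5}$$
Put $\Phi(v)=E^{-1}(\max\{v,E(1)\})$ and
$$\mathcal A_\Phi=\sup_{\|f\|_p\le1}\int_N\exp\Phi(|Tf|^\beta)\,d\nu .$$
The main example is $E(t)=t/\alpha$, for which $b=2$ and $\Phi(v)=\max(1,\alpha v)$. Other examples are $t^a$ with $a>0$, and $\log(1+t)$.

**Theorem 2.** *Let $E$ be a gauge and let $\beta_0>0$.*

*(a) Suppose that $\nu(N)<\infty$ and that, for all $x,y$ and all $s\ge1$, (2) holds and*
$$\Phi(\Lambda(x,s))\le\beta_0\log s+J.$$
*Then $\mathcal A_\Phi\le C(\beta,\beta_0,b)\,e^J(\nu(N)+B)$.*

*(b) Let $\phi:(0,\infty)\to[0,\infty)$ be nonincreasing and right-continuous, and put $I(s)=\int_0^\infty\min(\phi,s)^\beta$. Consider all kernels with $\nu(N)<\infty$ and $k^*(x,\cdot)\le\phi$ that satisfy (2) for some $B$. Then $\mathcal A_\Phi<\infty$ for every such kernel if and only if*
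$$\sup_{s\ge1}\big[\Phi(I(s))-\beta_0\log s\big]<\infty.\tag{6}$$
*In particular, $\mathcal A_{\beta_0/(A\beta)}<\infty$ for every such kernel if and only if*
$$\int_t^\infty\phi^\beta\le A\log\frac1t+O(1)\qquad(0<t\le1).\tag{7}$$

Theorem 2 assumes neither (W) nor any regularity. Since
$$\Lambda(x,s)\le\int_0^\infty\min(k^*(x,t),s)^\beta dt\le1+\int_{s^{-\beta}}^\infty k^*(x,t)^\beta dt,\tag{8}$$
part (a) contains [FM1, Theorem 1] and the first two extensions listed in §1.

Only the cumulative integral matters, not the windows in (3). In §5 we show that this can improve the exponential constant by an arbitrarily large factor. We also give the optimal inequalities in the excluded range $0<\gamma\le1$.

### The tail estimate

The next theorem is a Schur-type test for exponential integrability. It shows that, for each $f$, the critical decay rate $e^{-t}$ can be approached only near one level $t_*$.

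**Theorem 3.** *Let $E$ be a gauge. Let $L:M\times(0,\infty)\to\mathbb R$ be measurable, with*
$$0\le L(y,r)-L(y,s)\le K\log(r/s)\qquad(0<s\le r).\tag{L0}$$
*Put $\tau(x,y)=L(y,|k(x,y)|)$, and $\tau=0$ where $k=0$. Suppose that for all $x,y$ and all $t\ge1$,*
$$\int_{\{\tau(x,\cdot)\le t\}}|k(x,z)|^\beta d\mu(z)\le E(t),\tag{L1}$$
$$\nu\{\tau(\cdot,y)>t\}\le Be^{-t}.\tag{L2}$$
*If $\|f\|_p\le1$, then $Tf$ converges absolutely a.e., and there is $t_*=t_*(f)\ge1$ such that*
$$\nu\{\Phi(|Tf|^\beta)>t\}\le CB\exp\Big(-t-c\min\{t/2,\,|t-t_*|\}\Big)\qquad(t\ge C).\tag{9}$$
*Consequently $\mathcal A_\Phi\le C(\nu(N)+B)$. The constants $C,c>0$ depend only on $\beta,b,K$.*

The idea that near-extremal levels must cluster comes from the Adams–Garsia lemma [A, Lemma 1]. We do not use that lemma.

### Exact growth without a metric

Write $k_s=\max(-s,\min(k,s))$.

**Theorem 4.** *Let $\beta_0>1$, $A,H>0$ and $\alpha=\beta_0/(A\beta)$. Suppose that for all $x,y$ and all $0<s<r$,*
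$$\int_{\{s<|k(x,\cdot)|\le r\}}|k(x,z)|^\beta d\mu(z)\le A\beta\log(r/s)+H,\tag{G1}$$
$$V(y,s)\le Hs^{-\beta_0},\tag{G2}$$
$$\nu\big\{x':\|k_s(x',\cdot)-k_s(x,\cdot)\|_\beta\le H\big\}\ge s^{-\beta_0}/H.\tag{G3}$$
*Let $0<q<\infty$. If $\|f\|_p\le1$ and $Tf$ converges absolutely a.e., then*
$$\int_{\{|Tf|\ge1\}}\frac{e^{\alpha|Tf|^\beta}}{|Tf|^{q(\beta-1)}}\,d\nu\le C\sup_{\delta>0}\delta^q\,\nu\{|Tf|>\delta\},\tag{10}$$
*where $C=C(\beta,\beta_0,A,H,q)$.*

The first inequality of [MQ, Theorem 1] is equivalent to (10) for Riesz-like kernels on a metric space, with $\nu=\mu$, $\beta_0=\beta$, $q\ge1$, and $\|Tf\|_q^q$ on the right. For spaces of infinite measure, Theorem 4 removes the metric, allows two measures and every $q>0$, and needs only the weak $L^q$ norm. We do not treat the Ruf-type normalization also considered in [MQ].

## 3. Proof of Theorem 3

We may assume that $K\ge2$, $k\ge0$, $0\le f<\infty$ and $\|f\|_p=1$. Then $d\sigma=f^pd\mu$ is a probability measure on $\{f>0\}$. Put $v=(Tf)^\beta\in[0,\infty]$ and $G=\log E$. Fix the constants
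$$\eta=\frac{\beta-1}K,\qquad D=\frac{\log(2\beta)}\eta,\qquad D'=D+K\log(2p),\qquad t_0=D'+2Kb.$$
By (5), $G'=\varepsilon\le1/(2K)$ on $[t_0,\infty)$. For $t\ge t_0$ and $f(y)>0$ define
$$h_t(y)=E(t)^{1/\beta}f(y)^{p-1},\qquad \ell_t(y)=L(y,h_t(y)),\qquad \rho(t)=\sigma\{\ell_t>t-D\}.$$
Call a subset of $N$ *$t$-small* if its measure is at most $CBe^{-t}$.

### Step 1. A weighted Young inequality

Fix $t_0\le s\le t$ and let $S=\{\ell_t>s-D\}$. We claim that, outside a $t$-small set,
$$\log v\le G(t)+C\varepsilon(t)-\tfrac12\big(1-E(s)/E(t)\big)+C_0\,\sigma(S),\tag{11}$$
$$\log v\le G(t)+C\varepsilon(t)-\tfrac{\beta-1}4\,\rho(t).\tag{12}$$

Define the following functions of $(x,y)$:
$$z=\frac{k(x,y)}{h_t(y)},\qquad w=\tfrac12\mathbf 1_{\{\tau\le s\}}+\tfrac12e^{-\eta(\tau-t)_+},\qquad P=\beta z-wz^\beta-(\beta-1).$$
We have $\int z\,d\sigma=(v/E(t))^{1/\beta}$. The inequality $\log a\le a-1$ therefore gives
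$$\log v-G(t)\le\beta\Big(\int z\,d\sigma-1\Big)=\Big(\int wz^\beta d\sigma-1\Big)+\int P\,d\sigma.\tag{13}$$
The splitting is legitimate because the first integral on the right is finite, as we now show.

*The first term.* On $\{f>0\}$ we have $z^\beta d\sigma=k^\beta d\mu/E(t)$. Also
$$e^{-\eta(\tau-t)_+}=\int_0^\infty\eta e^{-\eta r}\mathbf 1_{\{\tau\le t+r\}}\,dr.$$
By (5), $E(t+r)\le(1+r)^bE(t)$ and $\varepsilon(t+r)\le b(1+r)^{\log_2b}\varepsilon(t)$. Integrating $E'=\varepsilon E$ gives
$$E(t+r)/E(t)\le1+C(1+r)^C\varepsilon(t).$$
Hence (L1) yields
$$\int wz^\beta d\sigma\le\frac{E(s)}{2E(t)}+\frac12+C\varepsilon(t).\tag{14}$$

*Off $S$ we have $P\le0$.* If $\tau\le s$, then $w=1$ and this is Young's inequality. If $\tau>s$, then $\tau-\ell_t\ge\tau-s+D>0$, so (L0) gives $K\log z\ge\tau-s+D$. Thus
$$wz^{\beta-1}\ge\tfrac12e^{-\eta(\tau-s)}e^{\eta(\tau-s+D)}=\beta,$$
and again $P\le0$.

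*Bounds on $S$.* Young's inequality and $K\ge2$ give
$$P\le(\beta-1)w^{-1/(\beta-1)}\le Ce^{(\tau-t)_+/2}.$$
Suppose in addition that $s=t$ and $\tau\le t-D'$. Then $\ell_t-\tau>K\log(2p)$. Either $z=0$, or (L0) gives $z\le1/(2p)$. In both cases $P\le-(\beta-1)/2$.

Now set
$$Z(x)=\int_S\mathbf 1_{\{\tau>t-D'\}}\,e^{(\tau-t)/2}\,d\sigma .$$
The preceding bounds show that, for a suitable constant $C'$,
$$\int P\,d\sigma\le C'\sigma(S)+C'Z,$$
and that, when $s=t$,
$$\int P\,d\sigma\le-\tfrac{\beta-1}2\sigma(S)+C'Z .$$

By (L2) and Tonelli's theorem, $\int Z\,d\nu\le CBe^{-t}\sigma(S)$. Chebyshev's inequality shows that $C'Z\le\frac{\beta-1}4\sigma(S)$ outside a $t$-small set. (If $\sigma(S)=0$, then $Z\equiv0$.) Substituting this and (14) into (13) proves (11). The choice $s=t$ proves (12).

### Step 2. The critical level

Let $t_0\le r\le t$. Put $g=G(t)-G(r)$ and $s=r+Kg/\beta$. Since $G'\le1/(2K)$, we have $s\le(r+t)/2$ and $G(s)-G(r)\le g/2$. In particular $E(s)/E(t)\le e^{-g/2}$.

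By (L0),
$$\ell_t\le\ell_r+Kg/\beta=\ell_r+s-r,\tag{15}$$
so $\sigma\{\ell_t>s-D\}\le\rho(r)$. Thus (11) gives, outside a $t$-small set,
$$\log v\le G(t)+C\varepsilon(t)-\tfrac18\min(1,g)+C_0\rho(r).\tag{16}$$

Inequality (15) also gives $\ell_t\le\ell_{t_0}+(t-t_0)/2$. Hence $\rho(t)\to0$ as $t\to\infty$. We may therefore define $t_*\ge t_0$ by
$$G(t_*)=\inf\big\{G(r)+16C_0\rho(r):\ r\ge t_0,\ 16C_0\rho(r)\le1\big\}.$$

If $t_0\le t\le t_*$, this definition gives $16C_0\rho(t)\ge\min\{1,G(t_*)-G(t)\}$, and we apply (12).

If $t>t_*$, choose an admissible $r$ with
$$G(r)+16C_0\rho(r)\le\tfrac12\big(G(t)+G(t_*)\big).$$
Then $r<t$, $\ g\ge\frac12(G(t)-G(t_*))$, and $C_0\rho(r)\le\frac1{16}\min(1,g)$. We apply (16).

In both cases, outside a $t$-small set,
$$\log v\le G(t)+C\varepsilon(t)-c\min\{1,|G(t)-G(t_*)|\}.$$
Put $\Delta(t)=\min\{t/2,|t-t_*|\}$. By (5), the minimum in the last display is at least $\varepsilon(t)\Delta(t)/b$. So for every $t\ge t_0$, outside a $t$-small set,
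$$\log v\le G(t)+\varepsilon(t)\big(C_1-c_1\Delta(t)\big).\tag{17}$$
We may assume that $c_1\le1/(2b)$.

### Step 3. Conclusion

Put $c=c_1/(2b)$ and $C_2=2bC_1$. Given $u\ge2C_2+2t_0$, let
$$t=u+c\Delta(u)-C_2.$$
Then $t_0\le u/2\le t\le2u$. The mean value theorem and (5) give
$$G(t)-G(u)\le\varepsilon(t)\big(bc\,\Delta(u)-C_2/b\big)=\varepsilon(t)\big(\tfrac{c_1}2\Delta(u)-2C_1\big).$$
Since $\Delta$ is $1$-Lipschitz, $\Delta(t)\ge\frac12\Delta(u)-C_2$. Also $c_1C_2\le C_1$. Hence the right side of (17) is at most $G(u)$, and
$$\nu\{v>E(u)\}\le CBe^{-t}=Ce^{C_2}B\,e^{-u-c\Delta(u)}.$$

This is (9). Letting $u\to\infty$ shows that $v<\infty$ a.e. Finally, $\int_0^\infty e^{-c\Delta(u)}du\le4/c$ for every value of $t_*$. Integrating (9) against $e^t\,dt$ therefore gives $\mathcal A_\Phi\le C(\nu(N)+B)$. ∎

## 4. Proof of Theorem 1 and the Corollary

**Proof of Theorem 1(a).** Delete from $M$ all $y$ for which $k(\cdot,y)=0$ a.e. By Tonelli's theorem this changes $Tf$ only on a null set, and it does not increase $[k]_\alpha$. We may then assume $0<[k]_\alpha<\infty$.

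By (W) and the layer-cake formula,
$$\Lambda(x,r)\le\Lambda(x,s)+A_1+A_1\beta\log(r/s)\qquad(0<s<r).\tag{18}$$
Put $K=\alpha\beta A_1$ and $B=e^{\alpha A_1}[k]_\alpha$, and define
$$W(y,r)=\sup_{0<\theta<1}\theta^KV(y,\theta r),\qquad L(y,r)=\log\frac B{W(y,r)}.$$
We have $0<W\le\nu(N)$. The supremum may be taken over rational $\theta$, so $W$ is measurable. We check the hypotheses of Theorem 3 with $E(t)=t/\alpha$.

*(L0).* The function $W(y,r)$ is nonincreasing in $r$, while $r^KW(y,r)=\sup_{s<r}s^KV(y,s)$ is nondecreasing.

*(L1).* Let $r=|k(x,y)|>0$. Applying (18) with $s=\theta r$ gives $W(y,r)e^{\alpha\Lambda(x,r)}\le B$, that is,
$$\alpha\Lambda(x,|k(x,y)|)\le\tau(x,y).$$
Thus every $y$ with $\tau(x,y)\le t$ and $k(x,y)\neq0$ lies in a set $\{|k(x,\cdot)|\le r\}$ over which $|k(x,\cdot)|^\beta$ has integral at most $t/\alpha$. These sets are nested, so monotone convergence gives (L1).

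*(L2).* Letting $\theta\to1$ shows that $\nu\{|k(\cdot,y)|\ge r\}\le W(y,r)$. Thus every $x$ with $\tau(x,y)>t$ lies in a set $\{|k(\cdot,y)|\ge r\}$ of measure at most $Be^{-t}$. These sets are also nested, and (L2) follows.

Theorem 3 now gives (a). ∎

For necessity we use the test functions of [A] and [FM1, Theorem 4].

**Lemma.** *Let $x\in N$, and let $X\subset N$ and $Y\subset M$ be measurable. Suppose that*
$$\int_Y|k(x',z)-k(x,z)|\,|k(x,z)|^{\beta-1}d\mu(z)\le H\qquad(x'\in X).$$
*Then $\nu(X)\exp\big(\alpha\int_Y|k(x,z)|^\beta d\mu(z)\big)\le e^{\alpha\beta H}\mathcal A_\alpha$.*

*Proof.* Put $a=\int_Y|k(x,z)|^\beta d\mu(z)$. By exhausting $Y$ we may assume $a<\infty$. Since $\mathcal A_\alpha\ge\nu(N)$, we may also assume $a>H$. The function
$$f=a^{-1/p}\operatorname{sgn}k(x,\cdot)\,|k(x,\cdot)|^{\beta-1}\mathbf 1_Y$$
has norm one, and $Tf\ge a^{-1/p}(a-H)$ on $X$. Hence $|Tf|^\beta\ge a(1-H/a)^\beta\ge a-\beta H$ on $X$. ∎

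**Proof of Theorem 1(b).** Given $0<s<|k(x,y)|$, apply the Lemma with $X=\{|k(\cdot,y)|>s\}$ and $Y=\{|k(x,\cdot)|\le s\}$. ∎

Hypothesis (W) cannot simply be omitted from Theorem 1(a). Let $M$ be one point of mass $1$, let $N=\mathbb N$ with $\nu\{j\}=e^{-j}$, and let $k(j)=j^{1/\beta}$. Then $[k]_1\le\nu(N)$, but $\mathcal A_1=\infty$.

**Proof of the Corollary.** Take $N=\operatorname{supp}\nu$ and let $Q$ be the supremum in (4). Letting $r\to\infty$ shows that $Q\ge\nu(N)$. The size bounds on $k$ and $\mu$ give (W).

Suppose $|k(x,y)|>s$. Put $r=2(C/s)^{1/(n-\lambda)}$, where $C$ is the constant in the size bound for $k$. Then $\{|k(\cdot,y)|>s\}\subset B(x,r)$, and
$$\Lambda(x,s)\le s^\beta\mu(B(x,r))+\int_{d(x,z)\ge r}|k(x,z)|^\beta d\mu(z).$$
The first term on the right is bounded by a constant. Thus $[k]_\alpha\le CQ$, and Theorem 1(a) gives $\mathcal A_\alpha\le CQ$.

Conversely, apply the Lemma with $X=B(x,r)\cap N$ and $Y=\{d(x,\cdot)\ge2r\}$. The integrand in its hypothesis is at most $Cr^\delta d(x,z)^{-n-\delta}$, which has bounded integral over $Y$ by summation over dyadic annuli. The integral of $|k(x,\cdot)|^\beta$ over $\{r\le d(x,\cdot)<2r\}$ is also bounded. Hence $Q\le C\mathcal A_\alpha$. ∎

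**Application to Riesz potentials.** Let $\Omega\subset\mathbb R^n$ be any measurable set and let $\nu$ be any finite Borel measure. Put
$$Tf(x)=\int_\Omega|x-y|^{\lambda-n}f(y)\,dy,\qquad \kappa(x,r)=\frac{|\Omega\cap B(x,r)|}{|B(x,r)|}.$$
Write $\omega_{n-1}$ for the area of the unit sphere. Tonelli's theorem gives
$$\int_{\Omega\setminus B(x,r)}|x-y|^{-n}dy=\omega_{n-1}\int_r^\infty\kappa(x,u)\frac{du}u+O(1).$$
So $\mathcal A_\alpha<\infty$ if and only if
$$\nu(B(x,r))\le C\exp\Big(-\alpha\,\omega_{n-1}\int_r^\infty\kappa(x,u)\frac{du}u\Big)\qquad(x\in\operatorname{supp}\nu,\ r>0).$$
For the Riesz kernel, this describes completely the dependence on geometry noted in [FM1] and [FM2].

For example, let $\Omega$ be a bounded $C^1$ domain with $n\ge2$, and let $\nu$ be surface measure on $\partial\Omega$. Then $\kappa(x,r)\to\frac12$ uniformly on $\partial\Omega$ as $r\to0$, so the threshold is $\alpha=2(n-1)/\omega_{n-1}$. The inequality holds at the threshold exactly when
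$$\sup_{x\in\partial\Omega,\ 0<r<1}\ \int_r^1\Big(\kappa(x,u)-\frac12\Big)\frac{du}u<\infty .$$

## 5. Proof of Theorem 2, and examples

**Proof of (a).** Apply Theorem 3 with $L(y,s)=J+\beta_0\log^+s$.

If $1\le t<J$, then $\{\tau\le t\}=\{k=0\}$, and $\nu\{\tau(\cdot,y)>t\}\le\nu(N)e^{J-t}$.

If $t\ge J$, then $\{\tau\le t\}=\{|k|\le s\}$ with $s=e^{(t-J)/\beta_0}$. The hypotheses give $\Lambda(x,s)\le E(t)$ and $V(y,s)\le Be^{J-t}$.

Thus (L1) holds, and (L2) holds with constant $e^J(\nu(N)+B)$. ∎

**Proof of (b).** As $\nu(N)<\infty$, we may assume that (2) holds for all $s\ge1$. By (8), $\Lambda(x,s)\le I(s)$. So (6) is sufficient, by (a).

For necessity, take $M=(0,\infty)$ and $N=(0,1)$ with Lebesgue measure, and let
$$k(x,y)=\min\{\phi(y),\,x^{-1/\beta_0}\}.$$
Then $k^*(x,\cdot)\le\phi$ and $V(y,s)\le s^{-\beta_0}$. If $s\ge1$ and $x<s^{-\beta_0}$, then $k(x,\cdot)\ge\min(\phi,s)$. Duality between $L^p$ and $L^\beta$ gives
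$$\mathcal A_\Phi\ge s^{-\beta_0}\exp\Phi(I(s)),$$
so (6) is necessary.

For the gauge $E(t)=A\beta t/\beta_0$, condition (6) reads $I(s)\le A\beta\log s+C$ for $s\ge1$. This follows from (7), because $I(s)\le1+\int_{s^{-\beta}}^\infty\phi^\beta$.

Conversely, given $0<t\le1$, take $s=\max(1,\phi(t))$. Then $I(s)\ge ts^\beta-1+\int_t^\infty\phi^\beta$. Hence
$$\int_t^\infty\phi^\beta-A\log\frac1t\le C+1+A\log(ts^\beta)-ts^\beta,$$
and the right side is bounded above. This is (7). ∎

**Example 1: a better constant.** Fix $m>1$ and let $\Sigma=\bigcup_{j\ge0}\big[(2-\frac1m)2^j,\,2^{j+1}\big)$. Then $|\Sigma\cap[0,u]|\le u/m$ for all $u\ge0$. On a bounded open subset of $\mathbb R^n$, consider
$$k(x,y)=|x-y|^{\lambda-n}\,\mathbf 1_\Sigma\Big(\log\frac1{|x-y|}\Big),\qquad \beta=\beta_0=\frac n{n-\lambda}.$$
In polar coordinates, $\Lambda(x,s)\le\frac{\omega_{n-1}}{mn}\beta\log s$ for $s\ge1$. Theorem 2 gives the Adams inequality with $\alpha=mn/\omega_{n-1}$.

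On the other hand, $\Sigma$ contains arbitrarily long intervals, so (1) and (3) each force $A\ge\omega_{n-1}/n$. The earlier theorems therefore give only $\alpha=n/\omega_{n-1}$.

**Example 2: no weak-type bound.** Suppose that each row of $k$ takes the value $\exp(2^j/\beta)$ on a set of measure $2^{j-1}\exp(-2^j)$ for each $j\ge1$, and vanishes elsewhere. Then (W) fails, and so (1) and (3) fail for every $A$. But $\Lambda(x,s)\le\beta\log s$ for $s\ge1$. If $\nu(N)<\infty$ and (2) holds, Theorem 2 gives $\mathcal A_{\beta_0/\beta}<\infty$.

**Example 3: the range $0<\gamma\le1$.** Assume the hypotheses of [FM1, Theorem 1], but with $h>0$ and $0<\gamma\le1$. Put $\alpha=\beta_0/(A\beta)$ and define a gauge by
$$\alpha E(t)=\begin{cases}t+\dfrac{h\beta_0^\gamma}{1-\gamma}\,t^{1-\gamma},&\gamma<1,\\[2mm] t+h\beta_0\log t,&\gamma=1.\end{cases}$$
Let $\phi$ have bounded support and distribution function equal to the right side of (1) for large $s$. The layer-cake formula gives $I(s)=E(\beta_0\log s)+O(1)$ as $s\to\infty$.

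Since $\Phi$ is Lipschitz, Theorem 2 gives $\mathcal A_\Phi<\infty$. It also shows that no gauge whose inverse exceeds $\Phi$ by an unbounded amount works for the whole class. For $\gamma=1$ the result is
$$\sup_{\|f\|_p\le1}\int_N\frac{e^{\alpha|Tf|^\beta}}{(1+|Tf|)^{h\beta\beta_0}}\,d\nu<\infty,$$
and the power $h\beta\beta_0$ cannot be lowered.

## 6. Proof of Theorem 4

Write $u=Tf$ and $Q=\sup_{\delta>0}\delta^q\nu\{|u|>\delta\}$. We may assume $0<Q<\infty$. Summing (G1) over dyadic ranges gives
$$\int_{\{|k(x,\cdot)|>s\}}|k(x,z)|^a\,d\mu(z)\le C_a\,s^{a-\beta}\qquad(0\le a<\beta).\tag{19}$$

### Step 1. Comparison with points where $u$ is small

Fix $0<\delta\le1$. Put $R=Q\delta^{-q}$ and define $s$ by $s^{-\beta_0}=3HR$.

The set in (G3) has measure at least $3R$. Its intersection with $\{|u|\le\delta\}$ therefore has measure at least $2R$. Fix an increasing exhaustion of $N$ by sets of finite measure, and intersect further with the first member that leaves measure at least $R$. This gives sets $X_x$ with $R\le\nu(X_x)<\infty$. By Tonelli's theorem, $\{(x,x'):x'\in X_x\}$ is measurable.

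Define
$$e_1(x,y)=\frac1{\nu(X_x)}\int_{X_x}|k_s(x,y)-k_s(x',y)|\,d\nu(x'),$$
$$e_2(x,y)=\frac1{\nu(X_x)}\int_{X_x}\big(|k(x',y)|-s\big)_+\,d\nu(x'),$$
and put
$$\hat k=|k|\mathbf 1_{\{|k|>s\}}+e_1+e_2,\qquad U_\delta(x)=\int_M\hat k(x,y)|f(y)|\,d\mu(y).$$
Averaging $|u(x)|\le\delta+|u(x)-u(x')|$ over $x'\in X_x$ gives
$$|u|\le\delta+U_\delta\quad\text{a.e.}\tag{20}$$

### Step 2. The tail of $U_\delta$

Clearly $e_1\le2s$, and Minkowski's inequality gives $\|e_1(x,\cdot)\|_\beta\le H$. By (G2) and $\beta_0>1$,
$$e_2(x,y)\le R^{-1}\int_s^\infty V(y,r)\,dr\le Cs.$$
By (19), $\|e_2(x,\cdot)\|_1\le Cs^{1-\beta}$. Hence $\|e_2(x,\cdot)\|_\beta\le C$.

Choose $s_0=Cs\geq 2s$ so that $e_1+e_2\le s_0/2$. For $r\ge s_0$,
$$\nu\{\hat k(\cdot,y)>r\}\le V(y,r/2)\le CR\,(r/s_0)^{-\beta_0}.$$
For the same $r$, (G1) and (19) give
$$\int_{\{\hat k\le r\}}\hat k^\beta d\mu\le C+\int_{\{s<|k|\le r\}}\big(|k|^\beta+Cs|k|^{\beta-1}\big)d\mu\le A\beta\log(r/s_0)+C.$$

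Theorem 3 therefore applies to $\hat k$, with $L(y,r)=\beta_0\log(r/s_0)$, $E(t)=(t+C)/\alpha$ and $B=CR$. It gives $t_\delta\ge1$ such that
$$\nu\{\alpha U_\delta^\beta>t\}\le CQ\delta^{-q}\exp\big(-t-c\min\{t/2,|t-t_\delta|\}\big)\qquad(t\ge C).\tag{21}$$
The constants do not depend on $\delta$ or $f$.

### Step 3. Two choices of $\delta$

Let $m(t)=\nu\{\alpha|u|^\beta>t\}$. By (20), for $t\ge C$,
$$m(t)\le\nu\{\alpha U_\delta^\beta>t-C\delta t^{1/p}\}.$$

First take $\delta=1$, and let $t_1$ be the corresponding level in (21). If $t\ge C$ and $t\notin[t_1/2,2t_1]$, then $|t-t_1|\ge t/2$. So
$$m(t)\le CQ\,e^{-t-ct/2+Ct^{1/p}}\le CQ\,e^{-t-ct/4}.$$

For $t\ge C$ in $[t_1/2,2t_1]$, take instead $\delta=t_1^{-1/p}$. Then $\delta t^{1/p}\le2$, and (21) gives
$$m(t)\le CQ\,t^{q/p}\exp\big(-t-c\min\{t/2,|t-t_\delta|\}\big).$$

Together these estimates give $\int_C^\infty e^tt^{-q/p}m(t)\,dt\le CQ$. Since $q\beta/p=q(\beta-1)$ and $\nu\{|u|\ge1\}\le Q$, the layer-cake formula gives (10). ∎

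**Comparison with [MQ].** On a space of infinite measure, the conditions (K1)–(K4) of [MQ] imply (G1)–(G3), with $\beta_0=\beta$ and $A=\max(A_0,A_\infty)$ in their notation.

* Their size condition (K3) gives (G2). It also confines $\{|k(x,\cdot)|>s\}$ to a ball about $x$ of volume $Cs^{-\beta}$.
* The ball of volume $r^{-\beta}$ about $x$ contributes at most $1$ to the integral in (G1). The remaining annulus is controlled by (K1) and (K2).
* For (G3), take $x'$ in the ball of volume $s^{-\beta}$ about $x$. Use $|k_s|\le s$ on the concentric ball of volume $2s^{-\beta}$, and use (K4) outside it.
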